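\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}

\def\qbar{\bar q}
\def\kv{\mathbf{k}}
\def\pT{p_{\rm T}}
\def\fL{f_{\rm L}}
\def\GT{G_{\rm T}}
\def\GL{G_{\rm L}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cM{\mathcal{M}}
\def\cC{\mathcal{C}}
\def\aNN{\hat a_{\rm NN}}
\def\Imu{{\rm Im}\,\mu}
\def\Pythia{\textsc{Pythia}}
\def\StringSpinner{\texttt{StringSpinner}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Quark and gluon spin effects in $e^+e^-$ annihilation:\\ the string+${}^3P_0$ model for strings with gluon kinks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The string+${}^3P_0$ model of spin-dependent hadronization has so far been defined for a straight string, and simulations of $e^+e^-$ annihilation based on it require gluon radiation to be switched off. We extend the model to a string with any number of gluon kinks. The helicity amplitudes of the partons are contracted with one $2\times2$ matrix per colour dipole, and no new parameter is needed. The resulting spin weight is shown to be Lorentz invariant, left-right symmetric and unaffected by soft or collinear gluons, and a recursive recipe that reproduces it exactly is given. For well separated jets we obtain the Collins asymmetry of three-jet events and, in closed form, the $\cos2\phi$ analysing power of the leading meson in a linearly polarized gluon jet. All results are analytic.
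\end{abstract}

\maketitle

\section{Introduction}

The quark and the antiquark produced in $e^+e^-$ annihilation have correlated transverse spins. Through the Collins effect \cite{Collins93} this correlation is passed to the azimuthal angles of hadrons in opposite jets, and the resulting asymmetries have been measured by BELLE \cite{Belle} and BABAR \cite{Babar}. Radiated gluons are polarized as well. Their linear polarization was proposed long ago as a cause of oblate jets \cite{BDS,OOO}. It is analysed by a Collins-like fragmentation function (FF) \cite{MR}, which has been probed in $pp$ collisions \cite{STAR} and calculated in a spectator model \cite{XL}.

To describe such effects in an event generator, a hadronization model with spin is needed. The string+${}^3P_0$ model \cite{Artru09,M18,M19,M20} adds the quark spin to the Lund model \cite{Lund} at the amplitude level. Kerbizi and Artru formulated it for an entangled $q\qbar$ pair \cite{KA}. Kerbizi, L\"onnblad and Martin \cite{KLM} then implemented it in \Pythia{} \cite{Pythia}, by means of the \StringSpinner{} package, and described most of the BELLE and BABAR data. Since then $Z^0$ exchange has been added \cite{SS2}, the parameters have been tuned systematically \cite{Tune}, and the model has been extended to baryons \cite{Baryon}.

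These developments all concern a straight string. The parton shower is switched off in Ref.~\cite{KLM} because the model cannot handle gluon kinks, and Ref.~\cite{SS2} notes that a link between spin in the shower and spin in string fragmentation is still missing. Within the shower, spin correlations are propagated by the Collins--Knowles algorithm \cite{CK} and its successors \cite{Showers}. These algorithms do not say how the final helicities act on the string.

There are two obstacles. First, a kinked string has no common axis to which the Pauli matrices can be referred. Second, one cannot simply trace over the gluon helicities and give the reduced $q\qbar$ density matrix to the string. A gluon emitted at zero angle, which the string does not resolve, would then lower the Collins asymmetry by a finite factor.

In this paper we remove both obstacles and define the model for any number of gluons. The main observation is that the phases of the soft and collinear factors of QCD are exactly cancelled by the transport of spin frames on the string world sheet. We work at leading colour, with massless partons, and with pseudoscalar mesons (PSMs) and vector mesons (VMs) in the final state. The recipe has not been coded, and no comparison with data is made.

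The model and its recursive form are given in Sec.~\ref{sec:model}. In Sec.~\ref{sec:IR} we prove that soft and collinear gluons decouple. The Collins asymmetry with resolved gluons is derived in Sec.~\ref{sec:collins} and the analysing power of gluon fragmentation in Sec.~\ref{sec:gluon}. Section~\ref{sec:concl} contains the conclusions.

\section{Extension of the string+${}^3P_0$ model to strings with gluons}\label{sec:model}

\subsection{The hard reaction $e^+e^-\to q\,g\dots g\,\qbar$}

The partons are numbered in colour order: the quark is $0$, the gluons are $1,\dots,n$ and the antiquark is $n+1$. Parton $i$ has momentum $p_i$, and $s_i=\pm1$ is the sign of its helicity. No two partons are exactly collinear.

Four-vectors are identified with the matrices $p^0+\mathbf{p}\cdot\bm\sigma$, so that $p_i=\psi_i\psi_i^\dagger$ for a two-component spinor $\psi_i$. The invariant product is $\br{ij}=\psi_i^1\psi_j^2-\psi_i^2\psi_j^1$. We write $[x]_+=x$ and $[x]_-=x^*$.

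The input of the model is the colour-ordered amplitude $\cA(s_0,\dots,s_{n+1})$, in which the lepton helicities are left implicit. We use three standard properties of tree amplitudes \cite{MP}.

(i) Under $\psi_i\to e^{i\delta}\psi_i$, $\cA$ is multiplied by $e^{-is_i\delta}$ for the quark or antiquark, and by $e^{-2is_i\delta}$ for a gluon.

(ii) If a gluon $g$ with colour neighbours $a$ and $b$ becomes soft, then
\begin{equation}\label{eq:soft}
\cA\simeq[S]_{s_g}\,\cA',\qquad S=\frac{\br{ab}}{\br{ag}\br{gb}},
\end{equation}
where $\cA'$ is the amplitude without $g$.

(iii) Let the neighbours $a$ and $b=a+1$ become collinear, with $\psi_a\to\sqrt{z_a}\,\psi_P$, $\psi_b\to\sqrt{z_b}\,\psi_P$ and $z_a+z_b=1$. For equal helicities,
\begin{equation}\label{eq:coll}
\cA\big|_{s_a=s_b=s}\simeq\frac{F}{[\br{ab}]_s}\;\cA'\big|_{s_P=s},
\end{equation}
where the pair is replaced by its parent $P$ in $\cA'$. Here $F=(z_az_b)^{-1/2}$ for two gluons. For a gluon and an endpoint, $F=(1-z)^{-1/2}$ with $z$ the momentum fraction of the fermion. The other helicity configurations are no more singular.

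Equation~(\ref{eq:soft}) fixes the relative phase of the two gluon helicity states. The phase convention for the quarks is fixed by the amplitudes for $n=0$. For photon exchange they are, up to a common factor,
\begin{equation}\label{eq:born}
\cA(+,-)=\frac{\br{1e}^2}{\br{01}\br{e\bar e}},\qquad
\cA(-,+)=\frac{\br{0e}^2}{\br{01}\br{e\bar e}},
\end{equation}
where $e$ and $\bar e$ are the beam leptons. The other lepton helicities are obtained by $e\leftrightarrow\bar e$. Any amplitudes with the properties (i)--(iii) can be used below, including those for $Z^0$ exchange.

\subsection{The string and its spin frames}\label{sec:frames}

We use the usual description of a string with kinks \cite{Lund,Kinks}. Let $\ell_i=p_i$ for the endpoints and $\ell_i=p_i/2$ for the gluons. Let $Y(\sigma)$ be the broken line with $dY/d\sigma=\ell_i$ for $i<\sigma<i+1$. The point $(u,v)$ of the world sheet has the position
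\begin{equation}
X=Y(v)-Y(u),
\end{equation}
in units of the inverse string tension. The region $(i,j)$, with $i<j$, is the flat piece $i<u<i+1$, $j<v<j+1$, spanned by $\ell_i$ and $\ell_j$.\footnote{As is customary, regions formed after an endpoint has turned are left out.} The region $(m,m+1)$ is called the dipole $m$.

A fragmentation \emph{history} consists of mesons $h_1,\dots,h_N$ and of breakup vertices $V_r=(u_r,v_r)$, $r=1,\dots,N-1$, with $u_r$ and $v_r$ non-decreasing in $r$. The quark created at $V_r$ has a transverse four-momentum $k_r$, orthogonal to the region of $V_r$. Setting $V_0=(0,1)$, $V_N=(n+1,n+2)$ and $k_0=k_N=0$, the momentum of $h_r$ is
\begin{equation}
\big[Y(u)+Y(v)\big]_{V_{r-1}}^{V_r}+k_{r-1}-k_r .
\end{equation}
The spinless model provides a distribution $dP_0$ of histories. Our task is to define a spin weight for each history.

\subsubsection{Transport across a kink}

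A spin frame \cite{PR} of the region $(i,j)$ is a pair of spinors $o\propto\psi_i$ and $\iota\propto\psi_j$ with $\br{o\iota}=1$. It defines a Lorentz frame in which $p_i$ is along $+\hat z$ and $p_j$ is along $-\hat z$, with transverse axes
\begin{equation}\label{eq:axes}
\hat x=o\iota^\dagger+\iota o^\dagger,\qquad \hat y=i(\iota o^\dagger-o\iota^\dagger).
\end{equation}
Any other spin frame of the region is $(\zeta o,\iota/\zeta)$ with $\zeta$ complex. It differs by a boost along $\hat z$ and by a shift of all azimuthal angles by $2\arg\zeta$.

Adjacent regions have one light-like direction in common. We transport a frame by keeping the spinor of that direction:
\begin{equation}\label{eq:transport}
\begin{aligned}
(i,j)\to(i,j'):&\quad (o,\iota)\to\big(o,\ \psi_{j'}/\br{oj'}\big),\\
(i,j)\to(i',j):&\quad (o,\iota)\to\big(\psi_{i'}/\br{i'\iota},\ \iota\big).
\end{aligned}
\end{equation}
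The axes change only by multiples of the common momentum. The rule is reversible, and two steps that keep the same spinor are equivalent to a single step.

Transport around the loop $(i,j)\to(i,j')\to(i',j')\to(i',j)\to(i,j)$ gives $\zeta=\br{ij'}\br{i'j}/(\br{ij}\br{i'j'})$, which is in general complex. A path must therefore be specified.

\subsubsection{Assignment of the vertices to the dipoles}

From each vertex we descend along the gradient of $X^2$, that is, of the squared proper time. In the region $(i,j)$ this means
\begin{equation}\label{eq:descent}
\frac{du}{dt}=\ell_j\cdot X,\qquad \frac{dv}{dt}=-\ell_i\cdot X .
\end{equation}
The curve traced on the sheet depends on $X$ and on the directions of $\ell_i$ and $\ell_j$, but not on their normalization.

Along this line $u$ increases and $v$ decreases. If $j>i+1$, then $du/dt\ge\ell_j\cdot\ell_{i+1}>0$, so the line leaves the region in a finite time. Unless it hits a corner of a region, it therefore reaches some dipole $m$, in which it runs straight towards $u=v=m+1$.

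We give the vertex the label $m(V)=m$. We choose an arbitrary spin frame $(o_m,\iota_m)$ for each dipole. The frame of the vertex is obtained by transporting this frame back up the line with Eq.~(\ref{eq:transport}).

Each meson takes the label and the frame of whichever of its two vertices has the larger $X^2$. Since $X^2=0$ at $V_0$ and $V_N$, these two points are never used. The rest frame of a VM is reached from its assigned frame by the boosts of Ref.~\cite{M20}.

We call a history \emph{generic} if its vertices lie inside regions, their lines avoid the corners, and consecutive vertices have different $X^2$. The other histories have measure zero and are ignored.

\emph{The labels are non-decreasing along the chain.} To see this, put $\tau_\pm=v\pm u$. Along a line, $\tau_-$ decreases to zero and $|d\tau_+/d\tau_-|<1$. For consecutive vertices $V$ and $V'$, the inequalities $u\le u'$ and $v\le v'$ give $\tau_+'-\tau_+\ge|\tau_-'-\tau_-|$. Follow the line of the vertex with the larger $\tau_-$ down to the $\tau_-$ of the other vertex. At that level $\tau_+\le\tau_+'$ still holds. Two lines that meet coincide from then on, so the inequality persists. As $\tau_-\to0$ it becomes $m(V)\le m(V')$.

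\subsection{The joint spin state of the partons}

The parton amplitude must be referred to the dipole frames. Define the phases $\alpha_i$ and $\beta_i$ by
\begin{equation}
o_m\propto e^{i\alpha_m}\psi_m,\qquad \iota_m\propto e^{i\beta_{m+1}}\psi_{m+1},
\end{equation}
with positive proportionality factors, and set $\beta_0=\alpha_{n+1}=0$. The condition $\br{o_m\iota_m}=1$ gives, modulo $2\pi$,
\begin{equation}\label{eq:phases}
\alpha_m+\beta_{m+1}=-\arg\br{m,m+1}.
\end{equation}
The joint spin state is
\begin{equation}\label{eq:B}
\cB(s_0,\dots,s_{n+1})=\cA\,\exp\Big[-i\sum_i s_i(\alpha_i+\beta_i)\Big].
\end{equation}
By property (i), it does not depend on the phases of the parton spinors.

For $n=0$, take $\hat x$ in the scattering plane and let $\theta$ be the scattering angle. Equation~(\ref{eq:born}) gives $\cB(+,-):\cB(-,+)=\cos^2(\theta/2):\sin^2(\theta/2)$, and the inverse ratio for the other lepton helicities. The sum of $\cB\cB^\dagger$ over both cases is proportional to
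\begin{equation}\label{eq:rho0}
1\otimes1-\sigma_z\otimes\sigma_z+\aNN(\sigma_x\otimes\sigma_x+\sigma_y\otimes\sigma_y),
\end{equation}
with $\aNN=\sin^2\theta/(1+\cos^2\theta)$. This is the joint spin density matrix of Refs.~\cite{KA,KLM}.

\subsection{The fragmentation amplitude}\label{sec:amp}

The propagator at a vertex and the meson couplings are those of the straight string \cite{Artru09,M20}:
\begin{equation}\label{eq:DG}
\begin{gathered}
\Delta(\kv)=\frac{\mu+\sigma_z\,\bm\sigma\cdot\kv}{\sqrt{|\mu|^2+k^2}},\qquad \Gamma_{\rm PSM}=\sigma_z,\\
\Gamma^\lambda_{\rm VM}=(\GT\sigma_x\sigma_z,\ \GT\sigma_y\sigma_z,\ \GL).
\end{gathered}
\end{equation}
Here $\mu$ is the complex mass, $\kv$ gives the components of $k_r$ in the frame of its vertex, $k=|\kv|$, and $\lambda$ labels the linear polarizations of the VM. We normalize $2|\GT|^2+|\GL|^2=1$ and put $\fL=|\GL|^2$. The isotropic distribution $f(k)$ of the quark transverse momentum is part of $dP_0$.

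The Pauli algebra gives
\begin{equation}\label{eq:algebra}
\begin{gathered}
\Delta^\dagger\Delta=\Delta\Delta^\dagger=1+\hat a(k)\,\bm\sigma\cdot(\hat{\mathbf z}\times\hat\kv),\\
\sum_\lambda\Gamma^\dagger\Gamma=1,\qquad \sum_\lambda\Gamma^\dagger\bm\sigma_{\rm T}\Gamma=c\,\bm\sigma_{\rm T},
\end{gathered}
\end{equation}
where $\hat a(k)=2k\,\Imu/(|\mu|^2+k^2)$, $c=-1$ for a PSM and $c=\fL$ for a VM. The last two relations also hold with $\Gamma\leftrightarrow\Gamma^\dagger$.

Consider the product $\Gamma_N\Delta_{N-1}\Gamma_{N-1}\cdots\Delta_1\Gamma_1$. Since the labels are non-decreasing, it splits into consecutive blocks $M_n\cdots M_1M_0$, where $M_m$ collects the factors with label $m$. An empty block is the unit matrix. We define the fragmentation amplitude as
\begin{equation}\label{eq:M}
\cM=\sum_{s_0,\dots,s_{n+1}}\cB(s_0,\dots,s_{n+1})\prod_{m=0}^{n}\br{s_{m+1}|M_m|s_m},
\end{equation}
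where $\sigma_z|s\rangle=s|s\rangle$. The spin weight and the distribution of histories are
\begin{equation}\label{eq:W}
W=2^{n+1}\frac{\sum|\cM|^2}{\sum|\cB|^2},\qquad dP=\frac{W\,dP_0}{\int W\,dP_0}.
\end{equation}
The sums run over all free spin indices. The normalization is taken at fixed parton momenta, so the perturbative cross section is unchanged.

In Eq.~(\ref{eq:M}) the helicity of a gluon is set equal to the spin index of the quark line that passes it. This is the only possibility for a coupling that does not depend on transverse momenta. Indeed, the $\hat z$ axis is opposite to the gluon momentum in the dipole before the gluon, and parallel to it in the dipole after. If the quark line has the index $s$ before and $s'$ after, conservation of angular momentum about the gluon axis reads
\begin{equation}
-s/2+s_g=s'/2 .
\end{equation}
Its only solution is $s=s'=s_g$. The relative coefficient of the two values of $s_g$ is then fixed by the soft limit of Sec.~\ref{sec:IR}.

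\paragraph{Independence of the frames.}
Replace $(o_m,\iota_m)$ by $(\zeta o_m,\iota_m/\zeta)$, with $\delta=\arg\zeta$. All frames transported from the dipole $m$ change in the same way, so $M_m\to e^{-i\delta\sigma_z}M_me^{i\delta\sigma_z}$, up to a rotation of the VM polarization bases. The matrix element in Eq.~(\ref{eq:M}) gains the factor $e^{i\delta(s_m-s_{m+1})}$. Since $\alpha_m\to\alpha_m+\delta$ and $\beta_{m+1}\to\beta_{m+1}-\delta$, $\cB$ gains the inverse factor. Thus $W$ does not depend on the choice of frames. It is Lorentz invariant, because every step of the construction is covariant.

\paragraph{Left-right symmetry.}
The rules of Sec.~\ref{sec:frames} treat the two ends alike. Reading Eq.~(\ref{eq:M}) from the antiquark end amounts to transposing the matrices. One finds $\Delta^{\rm T}(k_x,k_y)=\Delta(-k_x,k_y)$, and $(-k_x,k_y)$ are the components of the antiquark momentum $-k_r$ along the antiquark axes $(\hat x,-\hat y,-\hat z)$. Similarly, $\Gamma_{\rm PSM}$ is symmetric, and $\Gamma_{\rm VM}^{\rm T}$ is minus the coupling for the same polarization vector referred to those axes. Hence antiquark splittings obey Eq.~(\ref{eq:DG}) in their own frames, as for the straight string \cite{KA}, and both readings give the same $W$.

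\subsection{The recursive recipe}

Take a recursive spinless generator that draws the meson species and an isotropic $\kv'$ and then finds the new vertex. The components of $\kv'$ are referred to the frame of that vertex. The recipe carries a normalized spin state $\Psi$ and an event weight $\omega$. Initially $\Psi\propto\cB$ and $\omega=1$.

\subsubsection{Splitting from the $q$ side}

A proposed splitting from $V$ to $V'$ is accepted with the probability
\begin{equation}\label{eq:w}
w=\tfrac12\|\Delta(\kv')\Gamma\Psi\|^2=\tfrac12\big[1+c\,\hat a(k')\,\mathbf S\cdot(\hat{\mathbf z}\times\hat\kv')\big],
\end{equation}
and is otherwise proposed again. The matrices act on the quark index of $\Psi$, and $\mathbf S$ is the polarization vector of that index. This is the acceptance probability of Ref.~\cite{KLM}. Its azimuthal average is $1/2$ for every $\Psi$, so the step multiplies the spinless density by $2w$.

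\subsubsection{Passing a gluon}

For each gluon with $m(V)<g\le m(V')$, define the operator
\begin{equation}
(K_g\Psi)(s,\dots)=\sqrt2\;\Psi(s,s_g=s,\dots),
\end{equation}
which removes the index of that gluon. We set $m(V_0)=0$ and $m(V_N)=n$. Let $K$ be the product of these operators. Put $O=\Delta K\Gamma$ if the meson takes its label from $V$, and $O=\Delta\Gamma K$ if it takes it from $V'$. The update is
\begin{equation}\label{eq:update}
\omega\to\omega\,\frac{\|O\Psi\|^2}{2w},\qquad \Psi\to\frac{O\Psi}{\|O\Psi\|}.
\end{equation}
If no gluon is passed, $\omega$ is unchanged.

\subsubsection{Decay of vector mesons}

The polarization of a VM is a further index of $\Psi$. The decay is drawn from the reduced density matrix of this index. The decay amplitude is then contracted with it and $\Psi$ is normalized again, as in Refs.~\cite{CK,M20}.

\subsubsection{Splitting from the $\qbar$ side}

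The same steps are applied to the antiquark index, with the transposed matrices.

\subsubsection{Exit condition}

The last vertex and the last two mesons are taken from the spinless generator without the test (\ref{eq:w}). Their matrices and the remaining $K_g$ are contracted with $\Psi$ in the order of the chain. The weight $\omega$ is multiplied by twice the squared norm of the result.

The norms in Eq.~(\ref{eq:update}) telescope, and each gluon is absorbed exactly once. Therefore
\begin{equation}
\omega\prod_r(2w_r)=W
\end{equation}
for any order of quark and antiquark splittings. The weighted events thus follow $W\,dP_0$ exactly. For $n=0$ the recipe is that of Ref.~\cite{KLM}, except that the quark line is left open there in the last step.

Let $\hat a_{\max}=|\Imu|/|\mu|$, which is below one if ${\rm Re}\,\mu\ne0$. We have $2w\ge1-\hat a_{\max}$, $\|\Delta\|^2\le1+\hat a_{\max}$ and $\|K_g\|^2=2$. The last contraction increases the squared norm by at most a factor 2. Hence
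\begin{equation}
\omega\le4(1+\hat a_{\max})\left[\frac{2(1+\hat a_{\max})}{1-\hat a_{\max}}\right]^n,
\end{equation}
whatever the number of mesons. Events distributed as $dP$ can be obtained by rejecting whole strings at fixed parton momenta. The bound grows quickly with $n$, however. An alternative that needs no bound is a Metropolis chain of independent fragmentations of the same partons, accepted with probability $\min(1,\omega'/\omega)$.

\section{Soft and collinear gluons}\label{sec:IR}

Consider parton configurations that approach a soft or a collinear limit. Consider also histories with fixed meson species whose vertices and transverse momenta tend to those of a generic history of the \emph{reduced} string, which has one parton less. Let $\cM'$ be the amplitude (\ref{eq:M}) of that history. We show that, for any $n$ and with matching choices of frames,
\begin{align}
\cM&=|S|\,\big[\cM'+o(1)\big] &&\text{(soft)},\label{eq:Msoft}\\
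\cM&=\frac{F}{|\br{ab}|}\,\big[\cM'+o(1)\big] &&\text{(collinear)}.\label{eq:Mcoll}
\end{align}
The prefactors depend neither on the history nor on any spin index.

\subsection{The soft limit}

Let $p_g=O(\epsilon)$, with fixed direction. Choose a frame $(o,\iota)$ for the region $(a,b)$, which is a dipole of the reduced string. Take the frames of the dipoles $(a,g)$ and $(g,b)$ to be its transports. These keep $o$ and $\iota$ respectively, so $\alpha_a$ and $\beta_b$ are the same as for the reduced string.

Applying Eq.~(\ref{eq:phases}) to $(a,g)$, $(g,b)$ and $(a,b)$ gives
\begin{equation}\label{eq:softphase}
\alpha_g+\beta_g=\arg\br{ab}-\arg\br{ag}-\arg\br{gb}=\arg S .
\end{equation}
The phase in Eq.~(\ref{eq:B}) therefore cancels the phase of the soft factor, and
\begin{equation}\label{eq:Bsoft}
\cB\simeq|S|\,\cB'\qquad\text{for both values of }s_g .
\end{equation}

It remains to compare the frames of the vertices. In regions that do not involve $g$, Eq.~(\ref{eq:descent}) differs from that of the reduced string by $O(\epsilon)$. In a region $(g,j)$ with $j>b$, $du/dt$ is of order one and $dv/dt=O(\epsilon)$, so the line crosses the region at almost constant $v$. The same holds for the regions $(i,g)$ with $i<a$, with $u$ and $v$ interchanged.

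For small $\epsilon$, a generic line thus visits the same regions as on the reduced string, with two differences.

First, a step such as $(a,j)\to(b,j)$ is replaced by $(a,j)\to(g,j)\to(b,j)$. Both steps keep $\iota$, so the transport is unchanged.

Second, a line that ended in $(a,b)$ now continues into $(a,g)$ or $(g,b)$. Transporting back from either dipole gives the frame $(o,\iota)$, by our choice.

All vertices and mesons therefore have the frames of the reduced string. The only change in the blocks is that the block of $(a,b)$ is cut in two, $M_{(g,b)}M_{(a,g)}\to M'_{(a,b)}$. By Eq.~(\ref{eq:Bsoft}), the sum over $s_g$ in Eq.~(\ref{eq:M}) is precisely this matrix product. This proves Eq.~(\ref{eq:Msoft}).

\subsection{The collinear limit}

In the limit, $\ell_a$ and $\ell_b$ are both parallel to $p_P$. Equations~(\ref{eq:transport}) and (\ref{eq:descent}) involve only directions, apart from the position $X$. Outside the dipole $(a,b)$, the lines and the transport therefore tend to those of the reduced string.

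No vertex lies in the dipole $(a,b)$, since $X^2\to0$ there. No line enters it either. A line could enter only from $(a-1,b)$ or $(a,b+1)$. In the first of these regions, $X\to x\,\ell_{a-1}+y\,p_P$, where $y$ is at least the positive value $y_0$ contributed by $\ell_a$. The line tends to the straight ray from $(x,y)$ to the origin. It reaches $y=y_0$ while $x>0$, and so passes into $(a-1,a)$. The second region is treated in the same way.

Hence $M_{(a,b)}=1$, and only the terms with $s_a=s_b$ survive in Eq.~(\ref{eq:M}). These are the terms given by Eq.~(\ref{eq:coll}).

Choose the frames of the other dipoles to tend to those of the reduced string. Then $\beta_a\to\beta_P$ and $\alpha_b\to\alpha_P$, which also holds at an endpoint. Equation~(\ref{eq:phases}) gives
\begin{equation}
(\alpha_a+\beta_a)+(\alpha_b+\beta_b)\simeq\alpha_P+\beta_P-\arg\br{ab}.
\end{equation}
Inserted in Eq.~(\ref{eq:B}), the last term cancels the phase of $1/[\br{ab}]_s$ for both values of $s$. This proves Eq.~(\ref{eq:Mcoll}).

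\subsection{Consequence for the hadron distributions}

The prefactors in Eqs.~(\ref{eq:Msoft}) and (\ref{eq:Mcoll}) cancel in $dP$. Moreover, $W$ is bounded at fixed $n$ and fixed total energy, because the number of mesons is bounded. Suppose that $dP_0$ converges to a distribution of generic histories of the reduced string. Then $dP$ converges to that distribution weighted with the $W$ of the reduced string.

The spin weight thus adds no infrared sensitivity to that of the spinless model. By taking the limits one after the other, any number of unresolved gluons can be removed. If none is left, one recovers the density matrix (\ref{eq:rho0}) without any depolarization.

\section{The Collins asymmetry with resolved gluons}\label{sec:collins}

\subsection{Factorization for well separated jets}

We now take the opposite limit, in which all dipole masses are large. We treat it with the approximation used for the straight string in Ref.~\cite{KA}. The unobserved splittings in the middle of each dipole are summed with the normalized splitting function, without the constraint from the total momentum.

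As is known \cite{Artru09,M19}, this sum erases the spin information. After averaging over the azimuth, the map $\rho\to\Delta\rho\Delta^\dagger$ preserves the unit matrix and multiplies $\bm\sigma_{\rm T}$ and $\sigma_z$ by
\begin{equation}
\left\langle\frac{|\mu|^2}{|\mu|^2+k^2}\right\rangle_f\quad\text{and}\quad
\left\langle\frac{|\mu|^2-k^2}{|\mu|^2+k^2}\right\rangle_f ,
\end{equation}
respectively. Both factors have modulus below one. The map $\rho\to\sum_\lambda\Gamma\rho\Gamma^\dagger$ also preserves the unit matrix and does not increase the polarization. A long stretch of splittings therefore acts as $\rho\to\frac12{\rm Tr}\rho$, up to terms that decrease geometrically with its length.

Write $M_m=R_m(\text{stretch})L_m$, where $L_m$ belongs to the jet of parton $m$ and $R_m$ to the jet of parton $m+1$. Summing over the stretch gives
\begin{equation}
\br{s'|M_m|s}\br{\bar s'|M_m|\bar s}^*\to\tfrac12\,(R_mR_m^\dagger)_{s'\bar s'}\,(L_m^\dagger L_m)_{\bar ss}.
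\end{equation}
The $n+1$ factors $1/2$ cancel the prefactor in Eq.~(\ref{eq:W}), and
\begin{equation}\label{eq:fact}
W\to{\rm Tr}\big[\rho\;\eta^{(0)}\otimes\dots\otimes\eta^{(n+1)}\big],\qquad
\rho=\frac{\sum\cB\cB^\dagger}{\sum|\cB|^2}.
\end{equation}
The acceptance matrices of the endpoints, $\eta^{(0)}=L_0^\dagger L_0$ and $\eta^{(n+1)}=(R_nR_n^\dagger)^{\rm T}$, are those of the straight string. For a gluon we find
\begin{equation}\label{eq:etag}
\eta^{(g)}_{\bar ss}=(L_g^\dagger L_g)_{\bar ss}\,(R_{g-1}R_{g-1}^\dagger)_{s\bar s}.
\end{equation}
Equation~(\ref{eq:fact}) has the form expected from QCD factorization: the full helicity density matrix of the partons is contracted with one analyser per jet. If a jet is summed over in the same way, its $\eta$ is the unit matrix.

\subsection{Three-jet events}

For $n=1$ and photon exchange the amplitudes are \cite{MP}
\begin{equation}
\begin{aligned}
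\cA(+,+,-)&=\br{2e}^2/D, & \cA(+,-,-)&=\big(\br{0\bar e}^2/D\big)^*,\\
\cA(-,+,+)&=\br{0e}^2/D, & \cA(-,-,+)&=\big(\br{2\bar e}^2/D\big)^*,
\end{aligned}
\end{equation}
with $D=\br{01}\br{12}\br{e\bar e}$.

We transport both dipole frames from a frame $(o,\iota)$ of the region $(0,2)$, chosen to be a rest frame of the $q\qbar$ pair. Write $\psi_e=e_1o+e_2\iota$, and similarly for $\bar e$. Equation~(\ref{eq:softphase}) holds for any gluon energy, so the common factor is $|S|$ and
\begin{equation}
\begin{aligned}
\cB(+,+,-)&\propto e_1^2/\br{e\bar e}, & \cB(+,-,-)&\propto(\bar e_2^2/\br{e\bar e})^*,\\
\cB(-,+,+)&\propto e_2^2/\br{e\bar e}, & \cB(-,-,+)&\propto(\bar e_1^2/\br{e\bar e})^*.
\end{aligned}
\end{equation}

We now sum over the gluon and lepton helicities, using $e_1^*e_2=p_x+ip_y$ and $|e_{1,2}|^2=E\pm p_z$. The $q\qbar$ density matrix has the diagonal elements $1/2$ for the states $(+-)$ and $(-+)$. Its off-diagonal element is $\rho_{(-+),(+-)}=\cC/2$, with
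\begin{equation}\label{eq:C}
\cC=\frac{\sum_{e,\bar e}\,(p_x+ip_y)^2}{\sum_{e,\bar e}\,(E^2+p_z^2)} .
\end{equation}
The sums run over the two lepton momenta in the $q\qbar$ rest frame. This is perturbative input, and such spin density matrices are known also for massive quarks \cite{BFU}.

Observe one hadron in the quark jet and one in the antiquark jet. Let $\phi_1$ and $\phi_2$ be their azimuths about $\hat z$ in this frame. Up to power corrections, these are also their azimuths in the dipole frames, because the transport keeps the spinor of the nearby endpoint.

Each acceptance matrix is proportional to $1+a\,\bm\sigma\cdot(\hat{\mathbf z}\times\hat{\mathbf p}_{\rm T})$ in its own helicity frame. Here $a=a^q$ or $a^{\qbar}$ is the Collins analysing power of the straight string. For a given quark flavour, Eq.~(\ref{eq:fact}) then gives
\begin{equation}\label{eq:N12}
N_{12}\propto1+a^q\,a^{\qbar}\;{\rm Re}\big[\cC\,e^{-i(\phi_1+\phi_2)}\big].
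\end{equation}

For a soft gluon the leptons are back to back, and $\cC=\aNN$ when $\hat x$ is in the scattering plane. Next, let the gluon be emitted at a small angle to the quark, which keeps the fraction $z$. The $q\qbar$ rest frame is reached by the boost $E\pm p_z\to z^{\mp1/2}(E\pm p_z)$, and Eq.~(\ref{eq:C}) becomes
\begin{equation}\label{eq:dglap}
\cC=\aNN\,\frac{2z}{1+z^2}.
\end{equation}
The last factor is the ratio of the transversity splitting function \cite{AM} to the unpolarized one.

Equation~(\ref{eq:dglap}) applies as long as the $qg$ dipole is heavy enough to produce many hadrons. When its mass tends to zero, Eq.~(\ref{eq:Mcoll}) restores $\aNN$. The model thus contains the perturbative depolarization for resolved emissions and switches it off for unresolved ones. A trace over the gluon helicity would give Eq.~(\ref{eq:dglap}) in both cases.

\section{The analysing power of gluon fragmentation}\label{sec:gluon}

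\subsection{Calculation of the analysing power}

Consider a well separated gluon $g$ with neighbours $a$ and $b$, and a primary meson that carries a fraction $z>1/2$ of its momentum. The meson must draw on both halves of $p_g$. Its two vertices therefore lie in the dipoles $(a,g)$ and $(g,b)$. Let $\kv$ and $\kv'$ be the quark transverse momenta at these vertices. Up to power corrections, both lie in the plane transverse to the gluon, and the transverse momentum of the meson is $\mathbf p_{\rm T}=\kv-\kv'$.

We assume that the spinless weight, summed over the other hadrons, is $f(k)f(k')$ times a function of $z$ and $\pT$. This is the structure of the Lund area law, where the transverse momenta otherwise enter only through the transverse mass of the meson. A recursive generator may approximate it near a kink.

To relate the two dipole frames, choose the frame of $(a,b)$ such that $\psi_g\propto o+\iota$. Its transports are $(o,o+\iota)$ and $(o+\iota,\iota)$. By Eq.~(\ref{eq:axes}) they have the same $\hat y$ axis, normal to the plane of the three partons. Their $\hat x$ axes are
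\begin{equation}
\pm(oo^\dagger-\iota\iota^\dagger)+(o+\iota)(o+\iota)^\dagger .
\end{equation}
The second term is along $p_g$, so the two $\hat x$ axes are opposite in the transverse plane. We measure azimuths in the frame of $(g,b)$. A vector of azimuth $\varphi$ then has the azimuth $\pi-\varphi$ in the frame of $(a,g)$.

By Eq.~(\ref{eq:softphase}), equal values of $\cB$ for $s_g=\pm1$ describe the polarization of a soft gluon, which is linear and along $\hat x$. Rotating both frames about the gluon direction, we can align $\hat x$ with the linear polarization of any gluon. If $\xi$ is the degree of linear polarization, the off-diagonal elements of the gluon density matrix are then $\xi/2$.

In Eq.~(\ref{eq:etag}) we have either $R=\Delta(\kv)$ and $L=\Delta(\kv')\Gamma$, or $R=\Gamma\Delta(\kv)$ and $L=\Delta(\kv')$. Equation~(\ref{eq:algebra}) gives the same result in both cases:
\begin{equation}
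\eta^{(g)}_{\pm\pm}=1,\qquad \eta^{(g)}_{-+}=-c\,\hat a(k)\hat a(k')\,e^{i(\varphi+\varphi')},
\end{equation}
where $\varphi$ and $\varphi'$ are the azimuths of $\kv$ and $\kv'$. The circular polarization drops out, and
\begin{equation}\label{eq:Wg}
W=1-c\,\xi\,\hat a(k)\hat a(k')\cos(\varphi+\varphi').
\end{equation}
On a straight string the same term depends on $\varphi-\varphi'$, and it is the ``hidden spin'' correlation of Ref.~\cite{M20}. The kink reflects one of the two momenta and turns it into an observable azimuthal asymmetry.

Let $\phi$ be the azimuth of the meson, measured from the direction of the gluon polarization. Integrating Eq.~(\ref{eq:Wg}) over $\kv$ at fixed $\mathbf p_{\rm T}$ gives
\begin{equation}\label{eq:Ng}
\begin{gathered}
\frac{dN}{dz\,d\pT\,d\phi}\propto1+\xi\,a^g(\pT)\cos2\phi,\\
a^g=-c\,\big\langle\hat a(k)\hat a(k')\cos(\varphi+\varphi'-2\phi)\big\rangle .
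\end{gathered}
\end{equation}
The average is taken with the weight $f(k)f(k')$. The $\sin2\phi$ term vanishes by reflection about $\mathbf p_{\rm T}$.

The average can be calculated in closed form for the distribution $f(k)\propto(|\mu|^2+k^2)\,e^{-b_{\rm T}k^2}$ of Refs.~\cite{M19,M20}. Write transverse vectors as complex numbers, with $\kv=Q+p/2$ and $\kv'=Q-p/2$. The exponentials give a Gaussian in $Q$, with
\begin{equation}
\br{Q^2}=0,\qquad \br{|Q|^2}=\frac1{2b_{\rm T}},\qquad \br{|Q|^4}=\frac1{2b_{\rm T}^2}.
\end{equation}
The numerator of $a^g$ involves the complex product $Q^2-p^2/4$, and equals $c\,(\Imu)^2\pT^2$. The denominator is the Gaussian average of
\begin{equation}
\big(|\mu|^2+|Q|^2+\pT^2/4\big)^2-\big[{\rm Re}(Qp^*)\big]^2 .
\end{equation}
The terms in $\pT^2/b_{\rm T}$ cancel in this average, and we obtain
\begin{equation}\label{eq:ag}
a^g(\pT)=\frac{c\,(\Imu)^2\,\pT^2}{\big(|\mu|^2+\pT^2/4\big)^2+|\mu|^2/b_{\rm T}+1/(2b_{\rm T}^2)} .
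\end{equation}

\subsection{Predictions for three-jet events}

Up to a conventional kinematic factor, Eq.~(\ref{eq:ag}) is the ratio between the Collins-like and the unpolarized gluon FFs for primary mesons with $z>1/2$. It depends neither on $z$ nor on the parameters of the longitudinal Lund distribution. It is quadratic in the parameter $\Imu$ that generates the Collins effect of quarks. Since $(|\mu|^2+\pT^2/4)^2\ge|\mu|^2\pT^2$, it obeys $|a^g|\le|c|\,\hat a_{\max}^2$.

After averaging over the beam direction, the gluon in $e^+e^-\to qg\qbar$ is polarized in the event plane, with \cite{BDS,OOO}
\begin{equation}
\xi=\frac{2(1-x_g)}{x_q^2+x_{\qbar}^2},
\end{equation}
where $x_i=2E_i/\sqrt s$. For the symmetric configuration $\xi=3/4$.

The model therefore predicts that leading PSMs in the gluon jet are emitted preferentially \emph{out of} the event plane. Leading VMs are emitted preferentially \emph{in} the plane, with
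\begin{equation}
a^g_{\rm VM}=-\fL\,a^g_{\rm PSM}.
\end{equation}

To indicate the size, we take $b_{\rm T}=10\,{\rm GeV}^{-2}$ and $\pT=0.5$~GeV. Equation~(\ref{eq:ag}) gives $a^g_{\rm PSM}\simeq-0.19$ for the value $\mu=(0.42+0.76i)$~GeV of Ref.~\cite{KLM}. It gives $a^g_{\rm PSM}\simeq-0.54$ for the value $\mu=(0.11+0.33i)$~GeV of Ref.~\cite{SS2}. These numbers do not include resonance decays, further radiation or the smearing of the jet axis.

\section{Conclusions}\label{sec:concl}

We have extended the string+${}^3P_0$ model from the straight $q\qbar$ string to a string with any number of polarized gluons. The amplitude (\ref{eq:M}) connects the perturbative helicity amplitudes to the fragmentation chain without new parameters. Its weight is Lorentz invariant and left-right symmetric, and soft and collinear gluons decouple from it. The recursive recipe reproduces this weight exactly, and it keeps the acceptance probability already used in \StringSpinner{}.

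For well separated jets, and with the approximations stated in Secs.~\ref{sec:collins} and \ref{sec:gluon}, the model reproduces the perturbative depolarization of the quarks and gives the Collins asymmetry of three-jet events. It also predicts the analysing power (\ref{eq:ag}) of gluon fragmentation from the parameters that describe quark jets.

The gluon coupling is fixed by angular momentum conservation and by the soft limit. The descent path and the choice of the frame of each meson are modelling assumptions, and we do not claim that they are unique. They do not enter Eqs.~(\ref{eq:N12}) and (\ref{eq:ag}). Massive quarks, baryons and subleading colour are not treated.

The next step is to implement the recipe in a generator and to measure its efficiency at large gluon multiplicity. The existing values of $\mu$ were obtained without radiation and have absorbed its effects, so a new tune will be needed before comparing with data.

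\end{document}
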